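\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\def\C{{\mathbf C}}
\def\m{{\mathfrak m}}
\def\a{{\mathfrak a}}
\def\Ok{{\mathcal O}}
\def\Hc{{\mathcal H}}
\def\Lc{{\mathcal L}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the ranks in a free resolution]
{On the fundamental class of a module and the conjecture of Buchsbaum, Eisenbud, and Horrocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $p$th Betti number of a module $M$ of finite length over an $n$-dimensional regular local ring is conjectured to be at least $\binom np$. In characteristic $2$ we prove this, and the stronger conjecture on the ranks of the syzygies, up to a shift of $p$ by $2w$, where $\m^{w+1}M=0$. In particular the conjectured bounds hold asymptotically in the central range when $w=o(\sqrt n)$. Over any field we obtain the bounds for the middle Betti numbers up to a constant factor for graded modules of bounded regularity. The main proof splits the differential form in Lejeune-Jalabert's formula for the fundamental class into one piece for each basis vector of $M$.
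\end{abstract}

\maketitle

\section{Introduction}

A theorem of Lejeune-Jalabert, \cite{LJ}, expresses the fundamental class of a Cohen-Macaulay ideal through the derivatives of the maps in a free resolution. In this paper we ask how large these derivatives force the resolution to be.

Let $k$ be a field, let $A=k[[z_1,\ldots,z_n]]$, $n\geq 1$, with maximal ideal $\m$, and let $M\neq 0$ be an $A$-module of finite length $\ell$ with minimal free resolution
\begin{equation}\label{res}
0\to E_n\stackrel{\varphi_n}{\longrightarrow}\ldots\stackrel{\varphi_2}{\longrightarrow}E_1\stackrel{\varphi_1}{\longrightarrow}E_0.
\end{equation}
Write $\beta_p=\beta_p(M)=\rank E_p$. Buchsbaum and Eisenbud, \cite{BE}, and Horrocks, \cite[Problem~24]{H}, conjectured that \eqref{res} is at least as large as the Koszul complex:
\begin{equation}\label{beh}
\beta_p\geq\binom np,\qquad \rank\varphi_{p+1}\geq\binom{n-1}{p}.
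\end{equation}
The bound on $\beta_p$ is known, e.g., if $n\leq 4$, if $M$ is multigraded, \cite{EG2,Cha,Sa}, if $\m^2M=0$, \cite{Ch}, and if $M$ is graded with regularity small compared to the degrees of its relations, \cite{Er1}; see \cite{BG} for a survey. Its consequence $\sum\beta_p\geq 2^n$ was proved by Walker, \cite{W}, and in characteristic $2$ by VandeBogert and Walker, \cite{VW}, see also \cite{V}. For a prescribed $p$ much less is known. The syzygy theorem, \cite{EG1}, gives bounds that are linear in $n$. If $M$ is graded, generated in degree $0$, and of regularity $w$, then Erman, \cite{Er2}, deduced from Boij-S\"oderberg theory that
\begin{equation}\label{erman}
\beta_p\geq \beta_0\, n^{-w}\binom np .
\end{equation}

\smallskip

Let us explain what the fundamental class has to do with \eqref{beh}. Assume for the moment that \eqref{res} resolves $\Ok_0/\a$, where $\a$ is an Artinian ideal in the ring $\Ok_0$ of holomorphic germs at $0\in\C^n$. Let $R$ be the associated residue current, \cite{AW}; it takes values in $E_n$ and is annihilated by $\a$. For constant vector fields $u_1,\ldots,u_n$ let $\Phi(u_1,\ldots,u_n)$ be the action of $(u_1\varphi_1)\cdots(u_n\varphi_n)R$ on $dz_1\wedge\cdots\wedge dz_n$. By an argument of Stevens, \cite[Proposition~6.3]{Wu}, $\Phi$ is skew-symmetric on bases, and hence by continuity on all tuples. By the current version of Lejeune-Jalabert's formula, \cite{LW}, it is $\pm(2\pi i)^n\ell$ times the determinant. It follows that the $\binom np$ products
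\[
\frac{\partial\varphi_1}{\partial z_{i_1}}\cdots\frac{\partial\varphi_p}{\partial z_{i_p}},\qquad i_1<\cdots<i_p,
\]
are linearly independent in $E_p^*/\a E_p^*$, and so
\begin{equation}\label{weak}
\ell\,\beta_p\geq\binom np .
\end{equation}
The factor $\ell$ is lost because the derivatives span just one copy of an exterior algebra, whose top element has weight $\ell$. One would rather have $\ell$ copies of weight $1$. For the Scarf resolution of a generic monomial ideal, Wulcan, \cite{Wu}, showed that the weight does split: the coefficients of Lejeune-Jalabert's form are volumes, to which each unit cube of the staircase contributes once.

In characteristic $2$ we will construct $\ell$ copies for an arbitrary module. They sit in the expected homological degrees up to a controlled error, and this leads to our main result. We use the convention that $\binom mq=0$ unless $0\leq q\leq m$.

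\begin{thm}\label{main}
Assume that $k$ has characteristic $2$ and that $M\neq0$ is an $A$-module of finite length with $\m^{w+1}M=0$, or, more generally, annihilated by all products of $w+1$ distinct variables. Then for all $p\geq 0$,
\begin{align}
\beta_p&\geq\min\left\{\binom n{p-2w},\binom n{p+2w}\right\},\label{betti}\\
\rank\varphi_{p+1}&\geq\min\left\{\binom{n-1}{p-2w},\binom{n-1}{p+2w}\right\}.\label{rank}
\end{align}
\end{thm}

No grading is assumed, and the bounds depend neither on the length nor on the number of generators of $M$. By Cohen's structure theorem they hold over any regular local ring of characteristic $2$, and after localization at a minimal prime they apply to modules of any dimension. Since binomial coefficients vary slowly near the middle, we get an asymptotic form of the conjecture.

\begin{cor}\label{asymp}
If $M$ is as in Theorem~\ref{main}, then
\begin{equation}\label{point}
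\beta_p\geq\left(1-\frac{4w(|n-2p|+4w)}{n}\right)\binom np
\end{equation}
and
\begin{equation}\label{total}
\sum_{p=0}^n\max\left\{0,\binom np-\beta_p\right\}\leq\frac{4w}{\sqrt n}\,2^n .
\end{equation}
\end{cor}

Thus, if $w=o(\sqrt n)$, then $\beta_p\geq(1-o(1))\binom np$ for each $p=n/2+O(\sqrt n)$, and the total amount by which the Betti numbers can fall short of \eqref{beh} is $o(2^n)$. The constant $1$ is optimal, as $M=k$ shows. To our knowledge this is new already for graded modules with $\m^3M=0$.

Over other fields we can replace the factor $n^{-w}$ in \eqref{erman} by a constant.

\begin{thm}\label{graded}
Let $k$ be any field and let $M=M_0\oplus\cdots\oplus M_w\neq0$ be a graded $k[z_1,\ldots,z_n]$-module of finite length, where $\deg z_j=1$. Then
\[
\beta_p\geq (w+1)^{-2w}\min\left\{\binom{n-2w}{p-2w},\binom{n-2w}{p}\right\}.
\]
In particular, for each $\epsilon>0$ there is a $c=c(w,\epsilon)>0$ such that $\beta_p\geq c\binom np$ whenever $\epsilon n\leq p\leq(1-\epsilon)n$.
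\end{thm}

By Artinian reduction, both theorems apply to graded Cohen-Macaulay modules of codimension $n$ and regularity at most $w$ that are generated in non-negative degrees.

\smallskip

To prove Theorem~\ref{main} we add $1+\tau$ to the Koszul differential of $M\otimes_kM$, where $\tau$ exchanges the factors. The use of $\tau$ goes back to \cite{W}. The perturbed differential is the Tate construction with which VandeBogert, \cite{V}, bounded the total rank. What is new is a way to isolate one homological degree. The homology of the Tate complex has a filtration whose $p$th step has dimension at most $\ell\beta_p$. The operators $\partial\varphi/\partial z_j$ act on it and generate $\ell$ exterior algebras, and they lower the filtration by at most one step, as in Griffiths transversality. Therefore a descending chain of monomials in one of these algebras cannot skip the $p$th step, and it remains to count disjoint chains, see Lemma~\ref{lower}.

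We do not prove \eqref{beh} itself. Example~\ref{one} shows why a shift enters our argument, and we do not know whether Theorem~\ref{main} holds in other characteristics.

\smallskip

Sections~\ref{koszul} and~\ref{tate} contain what we need about Koszul homology and the Tate complex. Theorem~\ref{main} and its corollary are proved in Section~\ref{proof}, and Section~\ref{examples} gives two examples. In Section~\ref{general} we turn to general fields and prove Theorem~\ref{graded}.

\section{Koszul homology}\label{koszul}

In this section $k$ is arbitrary. We think of a module of finite length as a finite-dimensional vector space with $n$ commuting nilpotent operators. Tensor products are taken over $k$.

For $0\leq m\leq n$ let $\xi_1,\ldots,\xi_m$ be a basis of $k^m$. We also write $\xi_j$ for exterior multiplication by $\xi_j$ on $\Lambda k^m$, and $\iota_j$ for contraction with the dual basis vector. Let $H^m_p(M)$ be the $p$th homology of the Koszul complex
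\[
K^m(M)=\Lambda k^m\otimes M,\qquad D=\sum_{j=1}^m z_j\iota_j .
\]
Then $\beta_p(M)=\dim H_p^n(M)$. For $m\geq1$ we have the standard exact sequence
\[
0\to H^{m-1}_p(M)/z_mH^{m-1}_p(M)\to H^m_p(M)\to\ker\big(z_m|H^{m-1}_{p-1}(M)\big)\to0 .
\]
Hence, if $J^m_p$ is the number of Jordan blocks of $z_m$ on $H_p^{m-1}(M)$, then
\begin{equation}\label{jordan}
\dim H^m_p(M)=J^m_p+J^m_{p-1}.
\end{equation}
Let $\rho_p(M)$ be the rank of the map $\varphi_{p+1}$ in the minimal resolution of $M$.

\begin{lma}\label{sub}
Any $k[z_n]$-subquotient of $H_p^{n-1}(M)$ that is annihilated by $z_n$ has dimension at most $\rho_p(M)$.
\end{lma}

\begin{proof}
Since $M$ is a torsion module, $\beta_p=\rho_p+\rho_{p-1}$, where $\rho_{-1}=0$. Comparing with \eqref{jordan} we get $\rho_p=J^n_p$ by induction. Thus $H_p^{n-1}(M)$ is generated by $\rho_p$ elements over the principal ideal domain $k[z_n]$, and so is each of its subquotients.
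\end{proof}

Next, let $N=M\otimes M$, and put $x_j=z_j\otimes1$ and $y_j=1\otimes z_j$. We make $N$ an $A$-module by letting $z_j$ act as
\[
v_j=x_j+y_j .
\]
The involution $\tau(b\otimes b')=b'\otimes b$ satisfies $\tau x_j=y_j\tau$, so it is $A$-linear.

\begin{lma}\label{square}
We have $\dim H^m_p(N)\leq\ell\dim H^m_p(M)$ and $\rho_p(N)\leq\ell\rho_p(M)$.
\end{lma}

\begin{proof}
A composition series of the second factor gives a filtration of $N$ with $\ell$ quotients. On each of them the $y_j$ vanish, so each is isomorphic to $M$. The first inequality follows from the long exact sequences in homology.

By the horseshoe lemma, $N$ has a free resolution whose $q$th module has rank $\ell\beta_q(M)$. Its $(p+1)$st map has rank $\sum_{q\leq p}(-1)^{p-q}\ell\beta_q(M)=\ell\rho_p(M)$. The minimal resolution of $N$ is a direct summand of this one, which gives the second inequality.
\end{proof}

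\section{The Tate complex}\label{tate}

In Sections~\ref{tate} and~\ref{proof} we assume that $k$ has characteristic $2$ and that $m$ is $n$ or $n-1$. Let $C=K^m(N)$, with graded pieces $C_q=\Lambda^qk^m\otimes N$ and differential $D=\sum_{j\leq m}v_j\iota_j$. We write $C_{\geq p}=\bigoplus_{q\geq p}C_q$ and $[P,Q]=PQ+QP$. Then $[\iota_j,\xi_j]=1$, and all other commutators among the $\iota_i$ and $\xi_j$ vanish.

Since $[D,\tau]=0$ and $(1+\tau)^2=0$, the operator
\[
\nabla=D+1+\tau
\]
has square zero, cf.\ \cite{V}. Let $\Hc=\ker\nabla/\operatorname{im}\nabla$. This space is not graded, but it has a decreasing filtration: we let $G^p\subset\Hc$ consist of the classes of $\nabla$-cycles in $C_{\geq p}$. The contraction $\iota_j$ commutes with $\nabla$ and maps $C_{\geq p+1}$ to $C_{\geq p}$. Therefore it acts on $\Hc$ and
\begin{equation}\label{trans}
\iota_jG^{p+1}\subset G^p .
\end{equation}
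Note also that $x_j\tau$ commutes with $D$, so that
\begin{equation}\label{homotopy}
[\nabla,x_j\tau]=\tau x_j\tau+x_j=v_j,\qquad j=1,\ldots,n.
\end{equation}

\begin{remark}
For $m=n$ the complex $C$ is obtained by tensoring $M$ over $A$ with the free resolution $A\otimes\Lambda k^n\otimes M$ of $M$, whose differential is $\varphi=\sum(z_j\otimes1-1\otimes z_j)\iota_j$. This is the resolution used to compute the fundamental class in \cite[Section~3]{LW}, and for it $\partial\varphi/\partial z_j=\iota_j$.
\end{remark}

\begin{lma}\label{upper}
The dimension of $G^p/G^{p+1}$ is at most $\ell\beta_p(M)$ if $m=n$, and at most $\ell\rho_p(M)$ if $m=n-1$.
\end{lma}

\begin{proof}
Let $Z^p$ be the space of $\nabla$-cycles $c=c_p+c_{p+1}+\cdots$, where $c_q\in C_q$. The component of $\nabla c$ in $C_{p-1}$ is $Dc_p$, so we have a map
\[
\pi\colon Z^p\to H^m_p(N),\qquad c\mapsto[c_p].
\]
If $c_p=Db$ with $b\in C_{p+1}$, then $c+\nabla b\in C_{\geq p+1}$, and the class of $c$ is in $G^{p+1}$. Thus the surjection $Z^p\to G^p/G^{p+1}$ factors through $\pi(Z^p)$, and $G^p/G^{p+1}$ is a subquotient of $H^m_p(N)$. For $m=n$ the claim now follows from Lemma~\ref{square}.

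Assume that $m=n-1$. The operator $v_n$ preserves the $C_q$ and commutes with $D$ and $\tau$, so the maps above are $k[v_n]$-linear. By \eqref{homotopy}, $v_n$ annihilates $\Hc$. Lemma~\ref{sub}, applied to $N$, gives $\dim G^p/G^{p+1}\leq\rho_p(N)$, and we conclude by Lemma~\ref{square}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The theorem follows by combining Lemma~\ref{upper} with the next lemma and dividing by $\ell$. The choice $m=n$ gives \eqref{betti} and the choice $m=n-1$ gives \eqref{rank}.

\begin{lma}\label{lower}
If $M$ is annihilated by all products of $w+1$ distinct variables, then
\[
\dim G^p/G^{p+1}\geq\ell\,\min\left\{\binom m{p-2w},\binom m{p+2w}\right\}.
\]
\end{lma}

\subsection{Cycles and cocycles}

For $1\leq j\leq m$ let
\[
L_j=\xi_j+x_j\tau .
\]
We have $[\nabla,\xi_j]=[D,\xi_j]=v_j$. In view of \eqref{homotopy},
\begin{equation}\label{comm}
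[\nabla,L_j]=0,\qquad[\iota_i,L_j]=\delta_{ij}.
\end{equation}
For $I=\{i_1<\cdots<i_q\}\subset[m]=\{1,\ldots,m\}$ let $L_I=L_{i_1}\cdots L_{i_q}$ and $\xi_I=\xi_{i_1}\cdots\xi_{i_q}$. Expanding the product we get
\begin{equation}\label{expand}
L_I=\sum_{Q\subset I}\xi_{I\setminus Q}T_Q,
\end{equation}
where, for $Q=\{j_1<\cdots<j_s\}$,
\[
T_Q=(x_{j_1}\tau)\cdots(x_{j_s}\tau)=(x_{j_1}y_{j_2}x_{j_3}\cdots)\,\tau^s .
\]
If $s>2w$, then at least $w+1$ distinct variables act on the first factor of $N$. Hence
\begin{equation}\label{vanish}
T_Q=0\quad\text{if }|Q|>2w.
\end{equation}
This is the only place where the hypothesis on $M$ is used.

Choose a basis $b_1,\ldots,b_\ell$ of $M$. It gives a basis $\xi_I\otimes b_a\otimes b_{a'}$ of $C$, and we let $\mu_a\colon C\to k$ be the coefficient of $\xi_{[m]}\otimes b_a\otimes b_a$. For $I\subset[m]$ and $1\leq a\leq\ell$ define
\[
c_{I,a}=L_I(1\otimes b_a\otimes b_a)\in C,\qquad\lambda_{I,a}=\mu_a\circ L_{[m]\setminus I}\colon C\to k .
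\]

\begin{claim}\label{cycles}
The following holds.
\begin{enumerate}
\item[(a)] $\nabla c_{I,a}=0$ and $\lambda_{I,a}\circ\nabla=0$.
\item[(b)] $\iota_jc_{I,a}$ equals $c_{I\setminus\{j\},a}$ if $j\in I$, and $0$ otherwise.
\item[(c)] $\lambda_{I,a}(c_{J,a'})=0$ unless $I\subset J$, and $\lambda_{I,a}(c_{I,a'})=\delta_{aa'}$.
\item[(d)] $c_{I,a}\in C_{\geq|I|-2w}$, and $\lambda_{I,a}$ vanishes on $C_q$ for $q>|I|+2w$.
\end{enumerate}
\end{claim}

\begin{proof}
The element $1\otimes b_a\otimes b_a$ is fixed by $\tau$ and lies in $C_0$, so it is annihilated by $\nabla$ and by all $\iota_j$. Dually, $\mu_a\tau=\mu_a$, and $\mu_aD=0$ since the image of $D$ has no component in $C_m$. Thus $\mu_a\nabla=0$. Now (a) and (b) follow from \eqref{comm}.

By \eqref{expand}, the element $L_{[m]\setminus I}L_J(1\otimes b_{a'}\otimes b_{a'})$ only involves those $\xi_j$ for which $j\in([m]\setminus I)\cup J$. Its component in $C_m$ therefore vanishes unless $I\subset J$. If $J=I$, this component is $\xi_{[m]}\otimes b_{a'}\otimes b_{a'}$. This proves (c).

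The first part of (d) follows from \eqref{expand} and \eqref{vanish}. For the second part, a term $\xi_{([m]\setminus I)\setminus Q}T_Q$ of $L_{[m]\setminus I}$ has degree $m-|I|-|Q|$. It can contribute to $\lambda_{I,a}$ on $C_q$ only if $|Q|=q-|I|$, and then it vanishes by \eqref{vanish} if $q>|I|+2w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lower}}

We order the pairs $(I,a)$ totally: first by $|I|$, then by $\sum_{j\in I}2^j$, and last by $a$. Given a non-trivial linear combination $g=\sum g_{J,a'}c_{J,a'}$, we call the largest $(I,a)$ with $g_{I,a}\neq0$ its \emph{leading pair}. No set $J\supsetneq I$ occurs in $g$, so by Claim~\ref{cycles}(c),
\begin{equation}\label{lead}
\lambda_{I,a}(g)=g_{I,a}\neq0 .
\end{equation}
By (a), the $c_{I,a}$ define classes in $\Hc$ and the $\lambda_{I,a}$ define functionals on $\Hc$. It follows from \eqref{lead} that these classes are linearly independent. Let $V\subset\Hc$ be their span; by (b) it is a free module of rank $\ell$ over the exterior algebra generated by the $\iota_j$.

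Let $\Lc^p$ be the set of leading pairs of non-zero elements of $G^p\cap V$. Then $\Lc^{p+1}\subset\Lc^p$, and $|\Lc^p|=\dim(G^p\cap V)$ by Gaussian elimination. Since $(G^p\cap V)/(G^{p+1}\cap V)$ embeds in $G^p/G^{p+1}$,
\begin{equation}\label{count}
\dim G^p/G^{p+1}\geq|\Lc^p\setminus\Lc^{p+1}|.
\end{equation}

\begin{claim}\label{pairs}
The sets $\Lc^p$ have the following properties.
\begin{enumerate}
\item[(i)] If $|I|\geq p+2w$, then $(I,a)\in\Lc^p$.
\item[(ii)] If $|I|\leq p-2w$, then $(I,a)\notin\Lc^{p+1}$.
\item[(iii)] If $(I,a)\in\Lc^{p+1}$ and $j\in I$, then $(I\setminus\{j\},a)\in\Lc^p$.
\end{enumerate}
\end{claim}

\begin{proof}
We use Claim~\ref{cycles}(d). In case (i) it shows that the class of $c_{I,a}$ is in $G^p$. In case (ii) it shows that $\lambda_{I,a}$ vanishes on $G^{p+1}$, so by \eqref{lead} no element of $G^{p+1}\cap V$ has leading pair $(I,a)$.

For (iii), take $g\in G^{p+1}\cap V$ with leading pair $(I,a)$. By \eqref{trans} and Claim~\ref{cycles}(b),
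\[
\iota_jg=\sum_{J\ni j}\sum_{a'}g_{J,a'}\,c_{J\setminus\{j\},a'}\in G^p\cap V .
\]
Removing $j$ preserves the strict order among the pairs $(J,a')$ with $j\in J$. Hence the leading pair of $\iota_jg$ is $(I\setminus\{j\},a)$.
\end{proof}

We may assume that $0\leq p-2w$ and $p+2w\leq m$, since otherwise there is nothing to prove. Consider a chain of subsets
\begin{equation}\label{chain}
I_{p+2w}\supset I_{p+2w-1}\supset\cdots\supset I_{p-2w},\qquad|I_q|=q,
\end{equation}
and fix $a$. By (ii) there is a largest $q$ such that $(I_q,a)\notin\Lc^{p+1}$. If $q=p+2w$, then $(I_q,a)\in\Lc^p$ by (i). Otherwise $(I_{q+1},a)\in\Lc^{p+1}$, and then $(I_q,a)\in\Lc^p$ by (iii). Thus each chain \eqref{chain} and each $a$ provide an element of $\Lc^p\setminus\Lc^{p+1}$.

By \cite{BTK}, the subsets of $[m]$ can be partitioned into \emph{symmetric chains}, i.e., chains $I_r\subset I_{r+1}\subset\cdots\subset I_{m-r}$ with $|I_q|=q$, where $r$ depends on the chain. Let $s$ be one of the numbers $p\pm2w$ that is at least as far from $m/2$ as the other. Then $\binom ms$ is the minimum in the lemma. There are $\binom ms$ symmetric chains that contain a set of size $s$, and by symmetry each of them contains a chain \eqref{chain}. These chains are disjoint, so
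\[
|\Lc^p\setminus\Lc^{p+1}|\geq\ell\binom ms .
\]
In light of \eqref{count} this proves Lemma~\ref{lower}, and with it Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{asymp}}

Let $B_p$ be the right hand side of \eqref{betti}. Then $B_p=B_{n-p}$, and $B_p=\binom n{p-2w}\leq\binom np$ for $p\leq n/2$.

Put $\eta=(|n-2p|+4w)/n$. To show that $B_p\geq(1-4w\eta)\binom np$ we may assume that $p\leq n/2$, $w\geq1$, and $4w\eta<1$. Then $p-2w=(1-\eta)n/2>0$ and
\[
B_p\Big/\binom np=\prod_{i=0}^{2w-1}\frac{p-i}{n-p+1+i}\geq\left(\frac{1-\eta}{1+\eta}\right)^{2w}\geq(1-2\eta)^{2w}\geq1-4w\eta,
\]
which gives \eqref{point}.

Next, $\sum_pB_p$ is the sum of all $\binom nq$ except those with $\lfloor n/2\rfloor-2w<q\leq\lfloor n/2\rfloor+2w$. The left hand side of \eqref{total} is therefore at most
\[
\sum_{p=0}^n\left(\binom np-B_p\right)\leq4w\binom n{\lfloor n/2\rfloor}\leq\frac{4w}{\sqrt n}\,2^n ,
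\]
as claimed.\qed

\section{Examples}\label{examples}

The first example shows that $c_{I,a}$ need not lie at level $|I|$ of the filtration.

\begin{ex}\label{one}
In characteristic $2$, let $m=n=1$ and $M=k[z]/(z^2)$, so that $N=k[x,y]/(x^2,y^2)$. With $b_1=1$ and $b_2=z$ we have
\[
c_{\emptyset,1}=1,\qquad c_{\{1\},1}=\xi+x,\qquad c_{\emptyset,2}=xy,\qquad c_{\{1\},2}=\xi xy .
\]
The $\nabla$-cycles in $C_1$ are spanned by $\xi(x+y)$ and $\xi xy$. Since $\nabla(\xi x)=xy+\xi(x+y)$, the space $G^1$ is spanned by the classes of $c_{\emptyset,2}$ and $c_{\{1\},2}$. Thus $c_{\{1\},1}$ lies one step lower, and $c_{\emptyset,2}$ one step higher, than the size of the index set suggests. Here the two displacements compensate each other, but Claim~\ref{pairs} only records their size.
\end{ex}

The second example shows that our bounds exclude Betti tables that pass the tests given by Boij-Söderberg theory, integrality, and the total rank.

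\begin{ex}
Let $n=d^2-2$ with $d$ large. The coefficient of $t^s$ in $(1+t)^2(1-t)^n$ is
\begin{equation}\label{kraw}
(-1)^s\binom{d^2}{s}\frac{(d^2-2s)^2-d^2}{d^2(d^2-1)},\qquad0\leq s\leq d^2 .
\end{equation}
It vanishes precisely for $s=(d^2\pm d)/2$. Assume that $M$ is a graded module of finite length whose resolution is pure, with $E_0,\ldots,E_n$ generated in the remaining $n+1$ degrees. Such modules exist by \cite{ES}. If $a=\beta_0$, then $M$ has Hilbert function $(a,2a,a)$, and its Betti numbers are $a$ times the absolute values of the non-zero numbers \eqref{kraw}. These are integers for every integer $a\geq1$.

By the central limit theorem, $\sum\beta_p$ is of the order $2^na/d^2$, so the bound on the total rank only requires $a$ to be at least of the order $d^2$. On the other hand, for $p=(n-d)/2$,
\[
\beta_p=\frac{4a}{d^2(d-1)}\binom{n+2}{p}=(1+o(1))\frac{16a}{d^3}\binom np .
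\]
By Theorem~\ref{graded} with $w=2$, $a$ must be at least of the order $d^3$ over any field. In characteristic $2$, Corollary~\ref{asymp} gives $a\geq(1-o(1))d^3/16$.
\end{ex}

\section{General fields}\label{general}

If $2$ is invertible, then $1+\tau$ is no longer a differential. Instead we compare the Euler characteristics of the two eigenspaces of $\tau$, as in \cite{W}, but in a single internal degree. This bounds a sum of $2w+1$ consecutive Betti numbers. To get a bound on one Betti number we first discard $2w$ of the variables.

\begin{lma}\label{forget}
Assume that $\m^{w+1}M=0$ and $0\leq r\leq n$. Then
\[
\sum_{i=0}^r\binom ri\dim H^{n-r}_{p-i}(M)\leq(w+1)^r\beta_p(M).
\]
\end{lma}

\begin{proof}
The Jordan blocks of $z_m$ on $H_q^{m-1}(M)$ have size at most $w+1$. Hence \eqref{jordan} gives
\[
\dim H^{m-1}_q(M)+\dim H^{m-1}_{q-1}(M)\leq(w+1)\dim H^m_q(M),
\]
and the lemma follows by induction on $r$.
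\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
Let $m=n-2w$ and $B=\min\{\binom m{p-2w},\binom mp\}$. We may assume that $2w\leq p\leq m$, since otherwise $B=0$. In characteristic $2$ we have $\beta_p\geq B$ by Theorem~\ref{main}, because $\binom n{p-2w}\geq\binom m{p-2w}$ and $\binom n{p+2w}\geq\binom mp$. So assume that $2\neq0$ in $k$.

Give each $\xi_j$ internal degree $1$, and let $C'\subset K^m(N)$ be the subcomplex of internal degree $p$, i.e.,
\[
C'_q=\Lambda^qk^m\otimes N_{p-q}.
\]
Since $N$ lives in degrees $0,\ldots,2w$, we have $C'_q=0$ unless $p-2w\leq q\leq p$. The complex $C'$ is the direct sum of the eigenspaces $C^+$ and $C^-$ of $\tau$. In $N_i$ the dimension of the $(+1)$-eigenspace minus that of the $(-1)$-eigenspace is $\dim M_e$ if $i=2e$, and $0$ if $i$ is odd. Therefore the Euler characteristics satisfy
\[
|\chi(C^+)-\chi(C^-)|=\sum_{e=0}^w\binom m{p-2e}\dim M_e\geq\ell B,
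\]
where the inequality holds by unimodality of the binomial coefficients. The left hand side is at most the total dimension of the homology of $C'$. Using Lemma~\ref{square}, and Lemma~\ref{forget} with $r=2w$, we get
\[
\ell B\leq\sum_{q=p-2w}^p\dim H^m_q(N)\leq\ell\sum_{q=p-2w}^p\dim H^m_q(M)\leq\ell(w+1)^{2w}\beta_p(M),
\]
which is the first assertion.

Finally, assume that $\epsilon n\leq p\leq(1-\epsilon)n$. If $n\geq4w/\epsilon$, then each of $\binom m{p-2w}/\binom np$ and $\binom mp/\binom np$ is a product of $2w$ factors that are at least $\epsilon/2$. Thus $B\geq(\epsilon/2)^{2w}\binom np$. For the finitely many smaller $n$ it is enough that $\beta_p\geq1$ for $0\leq p\leq n$.
\end{proof}

\end{document}
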